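# Split quasimorphisms have minimal defect: a proof by reversing a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolli computed the Gromov norm of split quasimorphisms on a free product and deduced an isometric embedding $\mathcal D(A)\oplus_\infty\mathcal D(B)\hookrightarrow \mathrm H^2_b(A*B,\mathbb R)$. We prove this by multiplying $n$ conjugates of one letter in two opposite orders. The proof uses only normal forms and the triangle inequality. We also replace Rolli's two proofs of infinite-dimensionality with Banach coefficients by one fixed point argument, which determines exactly which split classes vanish.

## 1. The theorem and its earlier proofs

For a real function $F$ on a group, put
$$\partial F(u,v)=F(u)+F(v)-F(uv),\qquad \operatorname{def}F=\sup_{u,v}|\partial F(u,v)|.$$
If $\operatorname{def}F<\infty$, then $F$ is a *quasimorphism*, and induction gives
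$$\Big|F(t_1\cdots t_n)-\sum_{i=1}^nF(t_i)\Big|\le (n-1)\operatorname{def}F. \tag{1}$$
The class $\omega_F=[\partial F]$ in second bounded cohomology has *Gromov norm*
$$\|\omega_F\|=\inf\{\operatorname{def}(F+\beta):\beta\text{ bounded}\}.$$
The *homogenization* of $F$ is $\widehat F(u)=\lim_n F(u^n)/n$. The limit exists because $F(u^n)+\operatorname{def}F$ is subadditive in $n$, and it is finite by (1).

We call $F$ *alternating* if $F(u^{-1})=-F(u)$ for all $u$. The *defect space* $\mathcal D(A)$ consists of the bounded alternating functions on $A$, with the defect as norm.

Throughout, $\Gamma=A*B$, where $A$ and $B$ are arbitrary nontrivial groups. A *letter* is a nontrivial element of $A$ or $B$. Each element of $\Gamma$ is given by a unique *reduced word*, in which consecutive letters lie in different factors. Let $f_A,f_B$ be alternating quasimorphisms on the factors. The *split quasimorphism* $f=f_A*f_B$ extends them by the rule
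$$f(s_1\cdots s_k)=f(s_1)+\dots+f(s_k)\qquad\text{for reduced words } s_1\cdots s_k.$$
It is alternating and depends linearly on $(f_A,f_B)$.

**Theorem 1** (Rolli [R2, Theorems 14 and 17]). *Let $f=f_A*f_B$ and $M=\max\{\operatorname{def}f_A,\operatorname{def}f_B\}$.*

*(a) We have $\|\omega_f\|=\operatorname{def}f=M$. In particular, $(f_A,f_B)\mapsto\omega_f$ is a linear isometric embedding*
$$\mathcal D(A)\oplus_\infty\mathcal D(B)\hookrightarrow \mathrm H^2_b(\Gamma,\mathbb R),$$
*where $\oplus_\infty$ denotes the direct sum with the maximum norm.*

*(b) We have $\operatorname{def}\widehat f=2M$.*

**Earlier proofs.** The proofs I know are Rolli's, first for free groups [R1, §3] and then in general [R2, §3.1]. The later paper [PR] quotes the result from [R2].

The upper bound $\|\omega_f\|\le M$ is easy, and the content is the lower bound. In [R2] it takes three steps:

1. Compute $\widehat f$, using conjugation invariance and cyclic reduction.
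2. Show $\operatorname{def}\widehat f\ge2M$, using two seven-letter words built with an auxiliary element of order greater than two.
3. Quote Bavard's inequality $\|\omega_f\|\ge\frac12\operatorname{def}\widehat f$ [Ba].

The textbook proof of Bavard's inequality rests in turn on writing $u^{2n}v^{2n}(uv)^{-2n}$ as a product of $n$ commutators [Ca, Lemmas 2.24 and 2.58].

**What is new.** Section 2 replaces all three steps, including the quoted theorem, by one computation. It uses no homogenization, cyclic reduction, commutators or auxiliary element of order greater than two. Part (b) is no longer needed for the embedding, and Section 3 proves it directly in a few lines.

Section 4 gives a single proof of the other two principal results of [R2], on finite-dimensional and $\ell^p$ coefficients, under weaker hypotheses.

## 2. Proof of Theorem 1(a)

**Upper bound.** This step is Rolli's. To multiply reduced words $u$ and $v$, first delete pairs of mutually inverse letters at the junction for as long as possible. This does not change the sum of the values of $f$ on the letters. The resulting word is either reduced, or becomes reduced after merging two letters $x,y$ of one factor into the letter $xy$. Thus $\partial f(u,v)$ is $0$ or $\partial f(x,y)$, and
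$$\|\omega_f\|\le\operatorname{def}f\le M.$$

**Lower bound.** Let $F=f+\beta$ with $\beta$ bounded. Let $x,y\in A$ and $\delta=f(x)+f(y)-f(xy)$. By the symmetry between $A$ and $B$, it suffices to prove $|\delta|\le\operatorname{def}F$. We may assume $x,y,xy\ne1$, since otherwise $\delta=0$.

Choose a letter $b\in B$ and put $g=ybx$. Reducing $g^n$ merges $n-1$ pairs $x,y$, so
$$f(g^n)=nf(g)-(n-1)\delta\qquad(n\ge1). \tag{2}$$
Multiply the elements $t_i=g^ibg^{-i}$ in the two opposite orders:
$$P=t_1\cdots t_n=(gb)^ng^{-n},\qquad Q=t_n\cdots t_1=g^n(bg^{-1})^n.$$
The reduced words for $g^{\pm1}$ and $g^{\pm n}$ begin and end in $A$. In the right-hand expressions they are separated by the letter $b$, so no further reduction occurs. Hence
$$f(P)-f(Q)=2\big(nf(g)-f(g^n)\big)=2(n-1)\delta.$$
By (1), both $F(P)$ and $F(Q)$ lie within $(n-1)\operatorname{def}F$ of the same number $\sum_i F(t_i)$. Therefore
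$$2(n-1)|\delta|\le 2(n-1)\operatorname{def}F+2\|\beta\|_\infty .$$
Divide by $2(n-1)$ and let $n\to\infty$. $\qquad\blacksquare$

## 3. Proof of Theorem 1(b)

**Lower bound.** Keep $g,b,\delta$ as above. Positive powers of $gb$ and of $b^{-1}g$ need no reduction, so
$$\widehat f(gb)=f(g)+f(b),\qquad \widehat f(b^{-1}g)=f(g)-f(b).$$
By (2), $\widehat f(g^2)=2f(g)-2\delta$. Thus $\partial\widehat f(gb,b^{-1}g)=2\delta$. The same holds with the factors exchanged, so $\operatorname{def}\widehat f\ge2M$.

**Upper bound.** This is the case of Bavard's inequality that we need, and we prove it directly. Let $u,v\in\Gamma$, and let $c=wvw^{-1}$ be any conjugate of $v$. Applying (1) to both sides of $c\cdots c=w\cdot v^m\cdot w^{-1}$ gives $|mf(c)-f(v^m)|\le(m+1)M$. Hence
$$|f(c)-\widehat f(v)|\le M. \tag{3}$$
Now apply (1) and (3) to the standard identity
$$(uv)^n=(uvu^{-1})(u^2vu^{-2})\cdots(u^nvu^{-n})\cdot u^n.$$
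The result is
$$\big|f((uv)^n)-n\widehat f(v)-f(u^n)\big|\le nM+nM .$$
Dividing by $n$ and letting $n\to\infty$ gives $|\partial\widehat f(u,v)|\le2M$. $\qquad\blacksquare$

## 4. Banach coefficients

Let $E$ be a *Banach $\Gamma$-module*, that is, a Banach space with a linear isometric action of $\Gamma$. For $E$-valued maps, put
$$\partial f(u,v)=f(u)+uf(v)-f(uv).$$
The map $f$ is a *cocycle* if $\partial f=0$, a *quasicocycle* if $\partial f$ is bounded, and *alternating* if $f(u)+uf(u^{-1})=0$ for all $u$. Cocycles are alternating.

Alternating quasicocycles $f_A,f_B$ on the factors extend to the *split quasicocycle* $f=f_A*f_B$, defined on reduced words by
$$f(s_1\cdots s_k)=\sum_{i=1}^k s_1\cdots s_{i-1}f(s_i). \tag{4}$$
This construction is due to Rolli and, independently, Thom (see [R2, §1]). The deletion and merging argument of Section 2 shows that each value of $\partial f$ is zero or a $\Gamma$-translate of a value of $\partial f_A$ or $\partial f_B$. So $f$ defines a *split class* $\omega_f=[\partial f]\in\mathrm H^2_b(\Gamma,E)$. By definition, $\omega_f=0$ exactly when $f$ is a cocycle plus a bounded map.

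**Theorem 2.** *Let $E$ be finite-dimensional, or $\ell^p(\Gamma)$ with $1\le p<\infty$, or any reflexive Banach $\Gamma$-module.*

*(a) The class of $f_A*f_B$ vanishes if and only if $f_A$ and $f_B$ are cocycles.*

*(b) If $E\neq0$ and $A$ has infinitely many elements $a$ with $a^2\ne1$, then the split classes form an infinite-dimensional subspace of $\mathrm H^2_b(\Gamma,E)$.*

Rolli [R2, Theorems 5 and 9] proved (b), by two different arguments, when $A$ has an element of infinite order and one of the following holds:

- $\Gamma$ is finitely generated and $E$ is finite-dimensional;
- $\Gamma$ is countable and $E=\ell^p(\Gamma)$, with $A$ amenable if $p=1$.

He asked whether (b) holds for all reflexive modules over the free group $F_2$ [R2, end of §2]. Theorem 2 answers this affirmatively.

By other constructions, infinite-dimensionality of $\mathrm H^2_b$ was proved for large classes of groups by Hull and Osin [HO] for $\ell^p$ coefficients, and by Bestvina, Bromberg and Fujiwara [BBF] for uniformly convex coefficients. For trivial real coefficients, (a) is in [R2]. I have not found (a) for general coefficients, or the reflexive case of (b), in the literature.

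We use the classical circumcentre argument. Fixed point arguments are usually applied to bounded cocycles, as in [BBF]. Our observation is that they apply directly to bounded split quasicocycles.

**Lemma.** *Let $X$ be a nonempty bounded subset of a uniformly convex or reflexive Banach space $E$. Some point $c\in E$ is fixed by every bijective affine isometry $T$ of $E$ with $TX\subseteq X$.*

*Proof.* Suppose $E$ is uniformly convex. Put $r(v)=\sup_{z\in X}\|v-z\|$ and $\rho=\inf r$. For $R>\rho$, the sets $K_R=\{v: r(v)\le R\}$ are nonempty, closed and nested, and $\operatorname{diam}K_R\le 2R$. If $v,w\in K_R$ and $\|v-w\|\ge\varepsilon R$, uniform convexity gives
$$\rho\le r\big(\tfrac{v+w}2\big)\le(1-\eta)R,$$
where $\eta>0$ depends only on $\varepsilon>0$. So, whether or not $\rho=0$, the diameter of $K_R$ tends to $0$ as $R\downarrow\rho$. Thus $r$ has a unique minimizer $c$. If $TX\subseteq X$, then
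$$r(T^{-1}c)=\sup_{z\in X}\|c-Tz\|\le r(c),$$
so $Tc=c$.

For reflexive $E$ we use Ryll-Nardzewski's theorem [NA]: a semigroup of affine isometries of a Banach space that maps a nonempty weakly compact convex set into itself has a common fixed point. Apply it to the closed convex hull of $X$. $\qquad\blacksquare$

Rolli's two theorems need only the uniformly convex case of the lemma.

*Proof of Theorem 2(a).* If $f_A$ and $f_B$ are cocycles, then $\partial f=0$, as noted after (4).

Conversely, let $f=\varphi+\beta$, where $\varphi$ is a cocycle and $\beta$ is bounded. Both $f$ and $\varphi$ are alternating and satisfy (4), so the same is true of $\beta$. It suffices to show that $\beta$ is a cocycle on each factor.

If $E$ is finite-dimensional, give it an invariant Euclidean norm by averaging an inner product over its compact group of linear isometries. If $E=\ell^1(\Gamma)$, regard $\beta$ as a bounded map into $\ell^2(\Gamma)$. Neither change affects the cocycle identity. Euclidean spaces and the spaces $\ell^p$, $1<p<\infty$, are uniformly convex [Cl], so the lemma is available in every case.

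For each letter $s$, define the affine isometry
$$T_sv=sv+\beta(s).$$
Since $\beta$ is alternating, $T_{s^{-1}}=T_s^{-1}$. Let $X$ be the set of values of $\beta$ on reduced words $a_1b_1\cdots a_kb_k$, where $k\ge0$, $a_i\in A$ and $b_i\in B$. This set is bounded, and (4) gives $T_aT_bX\subseteq X$ for all letters $a\in A$, $b\in B$.

The lemma gives a point $c$ fixed by all these maps $T_aT_b$. In other words,
$$T_bc=T_{a^{-1}}c\qquad\text{for all letters }a\in A,\ b\in B.$$
So the point $c'=T_sc$ is the same for every letter $s$. Moreover, $T_sc'=T_sT_{s^{-1}}c=c$. Every $T_s$ therefore exchanges $c$ and $c'$, and fixes their midpoint $m$. Thus $\beta(s)=m-sm$ on $A\cup B$, which is a cocycle on each factor. $\qquad\blacksquare$

*Proof of Theorem 2(b).* Let $V$ be the space of finitely supported alternating maps $A\to E$. These maps are bounded, hence quasicocycles. The space $V$ is infinite-dimensional, because one value can be chosen freely on each two-element set $\{a,a^{-1}\}$.

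Suppose $h\in V$ is a cocycle, and let $a\in A$. Since $A$ is infinite, there is $a'\in A$ with both $a'$ and $aa'$ outside the support of $h$. Then $h(a)=h(aa')-ah(a')=0$. So $V$ contains no nonzero cocycle, and by (a) the linear map $h\mapsto\omega_{h*0}$ is injective on $V$. $\qquad\blacksquare$

## References

[Ba] C. Bavard, *Longueur stable des commutateurs*, Enseign. Math. 37 (1991), 109–150.

[BBF] M. Bestvina, K. Bromberg and K. Fujiwara, *Bounded cohomology with coefficients in uniformly convex Banach spaces*, Comment. Math. Helv. 91 (2016); arXiv:1306.1542.

[Ca] D. Calegari, *scl*, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

[Cl] J. A. Clarkson, *Uniformly convex spaces*, Trans. Amer. Math. Soc. 40 (1936), 396–414.

[HO] M. Hull and D. Osin, *Induced quasicocycles on groups with hyperbolically embedded subgroups*, Algebr. Geom. Topol. 13 (2013), 2635–2665.

[NA] I. Namioka and E. Asplund, *A geometric proof of Ryll-Nardzewski's fixed point theorem*, Bull. Amer. Math. Soc. 73 (1967), 443–445.

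[PR] C. Pagliantini and P. Rolli, *Relative second bounded cohomology of free groups*, arXiv:1407.4053.

[R1] P. Rolli, *Quasi-morphisms on free groups*, arXiv:0911.4234.

[R2] P. Rolli, *Split quasicocycles*, arXiv:1305.0095.
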